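\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dom}[1]{\succsim^{\mathrm{PD}}_{#1}}
\newcommand{\EFO}{\textsf{EF1}}
\newcommand{\NEL}{\textsf{NEL}}
\newcommand{\AAU}{\textsf{AAU}}
\newcommand{\MM}{\textsf{MM}}

\title[Who Picks Next?]{Who Picks Next? A Short Proof of the Block--Snake Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a collection of objects cannot be shared out in equal numbers, those who get fewer can be compensated with earlier picks. Chernulich and Yenmez show that three fairness principles, together with non-wastefulness, neutrality and object-wise Maskin monotonicity, admit only the block--snake drafts. Why does every other order fail? We give a short proof of their theorem by examining a single turn, the first at which someone picks out of order. Whoever she is, one of the three principles fails between her and the agent she has passed. The proof covers all numbers of agents and objects at once and uses no auxiliary lemma. We also give a short proof of their result on drafts with ties.
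\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{flushright}\small
\begin{minipage}{0.55\textwidth}\raggedright
\emph{Let all things be done decently and in order.}\par\smallskip
\hfill--- 1 Corinthians 14:40 (King James Version)
\end{minipage}
\end{flushright}
\medskip

Relatives who take turns choosing from an estate must agree on an order, and the order matters all the more when some of them will go home with one item fewer. \citet{CY2026} propose the \emph{block--snake} order. Each round is opened by the people who will end up with fewer items and closed by the others, and each of the two groups runs through its members forward and backward in alternate rounds.

Their main theorem derives this order from three principles, in which bundles are compared item by item. Under \emph{envy-freeness up to one object} (\EFO), a person's bundle must be as good as anyone else's with some item set aside. Under \emph{no envy toward larger bundles} (\NEL), it must be as good as a larger bundle with any item set aside. Under \emph{alternating advantage under unanimity} (\AAU), when tastes coincide and two bundles of equal size are compared from the best items down, neither may win twice in a row.

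An example shows why these principles leave no freedom. Four cousins divide thirteen prints, which they all rank from $1$ (best) to $13$ (worst). Eva, Finn and Gil are to get three each, and Hana four. Using initials, the block--snake order is
\[
\mathrm{E\ F\ G\ H}\;\mid\;\mathrm{G\ F\ E\ H}\;\mid\;\mathrm{E\ F\ G\ H}\;\mid\;\mathrm{H}.
\]
Suppose that they follow it for five turns, so that Finn is due, and that someone else then takes print~$6$. Finn is left with only one of the six best prints, number~$2$. As Table~\ref{tab:intro} shows, he has a complaint against whoever passed him, and no later pick can answer it.

\begin{table}[ht]
\centering\small
\begin{tabular}{lclc}
\toprule
Taker & Holdings & Finn's complaint & Violation\\
\midrule
Gil & $\{3,5,6\}$ & At least two of these remain, whichever print is set aside & \EFO\\
Hana & $\{4,6\}$ & Both remain if one of her later prints is set aside & \NEL\\
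Eva & $\{1,6\}$ & She has the better first print and the better second print & \AAU\\
\bottomrule
\end{tabular}
\caption{The three ways of passing Finn at the sixth turn. Holdings are the taker's prints among the best six.}\label{tab:intro}
\end{table}

We show that this example is the general case. The first person to pick out of order has already had her turn in the round, or belongs to the later group, or belongs to the same group as the person she passes. Each possibility contradicts one principle. This proves the characterization (Theorem~\ref{thm:strict}) by looking at two people and one turn.

The only earlier proof we know is that of \citet{CY2026}. It is also elementary, but it determines the whole allocation, layer by layer, with the support of four lemmas. Arguing from a first discrepancy is a familiar device, which \citet{AWX2015} apply to a different question about snake orders. Our contribution is to show that here it replaces the reconstruction and the criterion for comparing bundles on which the reconstruction rests. All three theorems below are due to Chernulich and Yenmez, and we keep their numbering and notation.

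Sections~\ref{sec:model} and~\ref{sec:fairness} give the definitions. Section~\ref{sec:draft} contains the complete proof of the characterization and then turns to ties. Section~\ref{sec:lit} compares the proof with earlier arguments, and Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

\subsection{Agents and objects}

Let $N$ be a set of $n\ge2$ \emph{agents} and $O$ a set of $T$ \emph{objects}. Write $T=kn+r$ with integers $k\ge0$ and $0\le r<n$. An \emph{allocation} $x=(x_i)_{i\in N}$ gives the agents disjoint \emph{bundles} $x_i\subseteq O$. It is \emph{non-wasteful} if the bundles cover $O$.

\subsection{Preferences and dominance}

Until Section~\ref{sec:ties}, a \emph{profile} $\succ$ specifies a strict ranking $\succ_i$ of $O$ for each agent $i$, and $y\succsim_i z$ means that $y\succ_i z$ or $y=z$. At a \emph{unanimous} profile $\succ^u$ the rankings coincide, and we let $x_i(t)$ be the $t$-th best object of $x_i$ in the common ranking.

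A set $S$ \emph{dominates} a set $S'$ for agent $i$, written $S\dom{i}S'$, if some injection $\mu:S'\to S$ satisfies $\mu(z)\succsim_i z$ for all $z\in S'$. In particular, no set dominates a larger one.

\subsection{Rules}

A \emph{rule} $f$ maps profiles to allocations. We say that it has a property of allocations if $f(\succ)$ has that property at every profile $\succ$. It is \emph{neutral} if applying a permutation $\sigma$ of $O$ to all the rankings turns each bundle $f_i(\succ)$ into $\sigma(f_i(\succ))$.

\section{Compensatory fairness}\label{sec:fairness}

The three principles place the following demands on $x=f(\succ)$, for all $i,j\in N$.

\begin{description}[leftmargin=1.6em,style=nextline]
\item[\EFO\ (envy-freeness up to one object)] $x_i\dom{i}S$ for some set $S$ obtained by deleting at most one object from $x_j$.
\item[\NEL\ (no envy toward larger bundles, up to any object)] If $|x_i|<|x_j|$, then $x_i\dom{i}S$ for every set $S$ obtained by deleting one object from $x_j$.
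\item[\AAU\ (alternating advantage under unanimity)] If the profile is unanimous and $1\le t<|x_i|=|x_j|$, then $x_i(t)\succ^u x_j(t)$ implies $x_j(t+1)\succ^u x_i(t+1)$.
\end{description}

We say that $i$ \emph{leads $j$ at step $t$} if $x_i(t)\succ^u x_j(t)$. Thus \AAU\ forbids either of two agents with equally many objects to lead the other at consecutive steps. \EFO\ is due to \citet{Budish2011}, and this ordinal form of it is used by \citet{CB2026}. The other two principles were introduced by \citet{CY2026}.

\section{The block--snake draft}\label{sec:draft}

\subsection{Picking sequences and draft rules}

Fix a \emph{picking sequence} $s\in N^T$. A \emph{listing} is an enumeration $y=(y_1,\dots,y_T)$ of $O$, and \emph{its allocation} gives $y_m$ to agent $s_m$ for each $m$. In the \emph{draft rule} $D_s$, agent $s_m$ takes her best remaining object at turn $m$. In other words, $D_s(\succ)$ is the allocation of the unique listing with
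\begin{equation}\label{eq:run}
y_m\succ_{s_m}y_{m'}\qquad\text{for all }m<m'.
\end{equation}
At a unanimous profile this listing is the common ranking.

A \emph{draw} $\pi$ is an ordering of the agents. Its first $n-r$ agents form the \emph{block} $A$, and its last $r$ form the block $B$. Let $A^t$ and $B^t$ run through the blocks in the order $\pi$ for odd $t$ and in the opposite order for even $t$. The \emph{block--snake draft} is $D^\pi=D_{s(\pi)}$, where
\[
s(\pi)\;=\;A^1B^1\;A^2B^2\;\cdots\;A^kB^k\;B^{k+1}.
\]
The turns with superscript $t$ make up \emph{round $t$}. Members of $A$ have $k$ turns, members of $B$ have $k+1$, and everyone's $t$-th turn falls in round $t$.

\subsection{Characterization}

A rule $f$ satisfies \emph{object-wise Maskin monotonicity} (\MM) if $f(\succ')=f(\succ)$ whenever
\[
y\succ_i z\ \Longrightarrow\ y\succ'_i z\qquad\text{for all }i\in N,\ y\in f_i(\succ)\text{ and }z\in O.
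\]
The first theorem reduces the problem to picking sequences. For its ``only if'' part we keep the argument of \citet{CY2026}, which follows \citet{Svensson1999}.

\begin{theorem}\label{thm:drafts}
A rule satisfies non-wastefulness, neutrality and \MM\ if and only if it is a draft rule.
\end{theorem}

\begin{proof}
A draft allocates every object. It is neutral because \eqref{eq:run} survives a renaming of the objects. It satisfies \MM\ because each comparison in \eqref{eq:run} puts one of the agent's own objects above another object, and the hypothesis of \MM\ preserves all such comparisons.

Now let $f$ have the three properties. Choose a unanimous profile, and let $s_m$ be the agent to whom $f$ gives the $m$-th best object there. Given any $\succ$, take the listing $y$ that satisfies \eqref{eq:run}. By neutrality, $f$ selects the allocation of $y$, which is $D_s(\succ)$, when everyone ranks the objects in the order $y$. By \eqref{eq:run}, the move from that profile to $\succ$ meets the hypothesis of \MM. Hence $f(\succ)=D_s(\succ)$.
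\end{proof}

The main theorem identifies the fair sequences.

\begin{theorem}\label{thm:strict}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item $D_s$ satisfies \EFO, \NEL\ and \AAU\ exactly when $s=s(\pi)$ for some draw $\pi$.
\item The rules that satisfy non-wastefulness, neutrality, \MM, \EFO, \NEL\ and \AAU\ are exactly the block--snake drafts $D^\pi$.
\end{enumerate}
\end{theorem}

For sufficiency, a single matching verifies both envy conditions. For necessity, we follow the three rows of Table~\ref{tab:intro}.

\begin{proof}
By Theorem~\ref{thm:drafts}, it is enough to prove (a).

\smallskip\noindent\emph{Sufficiency.}
Let $x=D^\pi(\succ)$ and $i,j\in N$. For \EFO, let $S$ be $x_j$ without $j$'s first pick, if she has one. For \NEL, where $i\in A$ and $j\in B$, let $S$ be $x_j$ without an arbitrary object. Either way $|S|\le k$, and the $t$-th object of $S$ to be picked is taken after $i$'s pick in round $t$: in the first case it is taken in round $t+1$, and in the second by a member of $B$ in round $t$ or later. Matching it with that pick of $i$ gives $x_i\dom{i}S$, by \eqref{eq:run}.

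At a unanimous profile, to lead at step $t$ is to pick earlier in round $t$. Agents with equally many objects share a block, whose order reverses each round, so \AAU\ holds.

\smallskip\noindent\emph{Necessity.}
Let $D_s$ satisfy the three principles, and let $x$ be its outcome at a unanimous profile. By \EFO, bundle sizes differ by at most one. They sum to $kn+r$, so $n-r$ of them equal $k$ and $r$ equal $k+1$. Let $\pi$ order the agents by increasing bundle size, and those of equal size by their first turns in $s$ (arbitrarily, if they have none). Each agent then has as many turns in $s(\pi)$ as in $s$.

Suppose that $s\ne s(\pi)$. Let $m$ be the first turn at which they differ, and let $t$ be its round in $s(\pi)$. Agent $i=s(\pi)_m$ is due, but $j=s_m$ picks instead. Let $Z$ be the set of the $m$ best objects, which are the first $m$ picked. Agent $i$ holds exactly $t-1$ of them. An object of $Z$ can be matched only with an object of $Z$, so
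\begin{equation}\label{eq:count}
x_i\text{ dominates no set that contains $t$ objects of }Z.
\end{equation}

If $j$ has already picked in round $t$, she holds $t+1$ objects of $Z$. At least $t$ of them survive a deletion, so \EFO\ fails by \eqref{eq:count}. Hence turn $m$ is $j$'s $t$-th turn in $s$. She therefore holds exactly $t$ objects of $Z$, and she has a turn in round $t$ of $s(\pi)$ that comes after $i$'s.

If $i$ and $j$ lie in different blocks, it follows that $i\in A$, $j\in B$ and $t\le k$. Then one of $j$'s $k+1$ objects lies outside $Z$. Deleting it shows, by \eqref{eq:count}, that \NEL\ fails.

So $i$ and $j$ share a block, and $|x_i|=|x_j|$. As $j$ holds $t$ objects of $Z$ and $i$ only $t-1$, agent $j$ leads $i$ at step $t$. For $t=1$ this contradicts the choice of $\pi$, which puts $i$ before $j$. For $t>1$, the reversal puts $j$ before $i$ in round $t-1$, where the two sequences still agree. Then $j$ also leads $i$ at step $t-1$, and \AAU\ fails. Hence $s=s(\pi)$.
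\end{proof}

\begin{remark}
\citet[Appendix~C]{CY2026} prove part (b) with every condition except \MM\ imposed only at unanimous profiles. The proof above gives this form as well. It uses neutrality only between unanimous profiles, and non-wastefulness and the three principles at just one of them.
\end{remark}

\subsection{Indifferences: the forward-looking draft}\label{sec:ties}

The proof of the characterization is now complete. We add the companion result on ties, which can also be proved briefly with listings.

Let each $\succsim_i$ be a weak order on $O$, with strict part $\succ_i$ and indifference $\sim_i$. Dominance, \EFO\ and \NEL\ are defined as before. An allocation $x$ is \emph{PD-efficient} if every allocation $x'$ with $x'_i\dom{i}x_i$ for all $i$ also has $x_i\dom{i}x'_i$ for all $i$.

Given $s$, define sets $F_m$ and $C_m$ for $m=1,\dots,T$ in turn. An object $z$ belongs to $F_m$ if one can choose distinct objects $y_h\in C_h\setminus\{z\}$ for all $h<m$, and $C_m$ consists of the elements of $F_m$ that $s_m$ likes best. The \emph{forward-looking draft} $L_s(\succsim)$ is the set of allocations of the listings $y$ with $y_m\in C_m$ for all $m$.

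\begin{theorem}\label{thm:ties}
The following hold for every sequence $s$ and every profile $\succsim$ of weak orders.
\begin{enumerate}[label=(\alph*),nosep]
\item $L_s(\succsim)$ is a nonempty set of non-wasteful, PD-efficient allocations.
\item These allocations satisfy \EFO\ if the rule $D_s$ does, and \NEL\ if the rule $D_s$ does.
\item Each agent's bundles in any two of them dominate each other. Renaming the objects renames the set $L_s(\succsim)$ accordingly, and $L_s(\succ)=\{D_s(\succ)\}$ when there are no ties.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:ties}, treats $L_s$ as a serial dictatorship among turns. Each outcome is also the outcome of $D_s$ at a unanimous profile, and the matchings that certify its fairness there remain valid at $\succsim$.

\section{Related literature}\label{sec:lit}

\citet{CY2026} prove necessity in Theorem~\ref{thm:strict} by reconstruction. They characterize dominance in terms of sorted bundles (their Lemma~1) and use this to find the deletion most favorable to \EFO. They then group the agents' $t$-th best objects into layers, locate each layer in the common ranking, order the blocks within each layer, compare the orders on successive layers, and assemble the sequence. The case $k=0$ is treated separately. Our argument needs none of these constructions and no separate case, and the only property of dominance it uses beyond size is the pigeonhole fact \eqref{eq:count}.

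For sufficiency, their Lemmas~3 and~4 build two injections, one of them piecewise, and run inductions over the turns for neutrality and for \MM. We use one matching and read both structural properties off \eqref{eq:run}. The inequalities in \eqref{eq:run} are their Lemma~3(a), and the inductions disappear because these inequalities also determine the picks. Two steps are retained from their proof: the passage from rules to sequences, and the count of bundle sizes (their Lemma~2).

Our tools have precedents. \citet[Theorem~2]{AWX2015} determine which allocations some snake order can produce at a given profile when $n$ divides $T$, and their proof considers the earliest turn at which a draft departs from the target allocation. Testing envy by counting turns in an initial segment of the sequence appears in \citet[Theorem~3.1]{CSS2021} and in the proof by \citet{Celine2026} that \EFO\ requires rounds. The first of our three cases is that test. Our matching extends the standard proof that round-robin satisfies \EFO\ \citep[see][]{Caragiannis2019}.

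Serial dictatorship with indifferences goes back to \citet{Svensson1994} and \citet{BDE2005}, and \citet{Cechlarova2016} allow agents to take several turns. The efficiency argument in Appendix~\ref{app:ties} is the usual one for such rules. The saving there is in part (b), which \citet{CY2026} obtain by first deducing the order of turns from each fairness condition and then building new matchings.

\section{Conclusion}\label{sec:conclusion}

Once the bundle sizes and the order of first picks are known, the three principles dictate every turn. \EFO\ keeps out those who have already picked in the round, \NEL\ makes those with an extra object wait for the others, and \AAU\ chooses among the rest. The first departure from the block--snake order is therefore enough to expose a violation, and the agent who was passed over is always the one with the complaint.

\appendix

\section{Proof of the result on indifferences}\label{app:ties}

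\begin{proof}[Proof of Theorem~\ref{thm:ties}]
Let $Y_m$ be the set of listings with $y_h\in C_h$ for all $h\le m$, so that $Y_0$ contains every listing. Any choice of distinct objects for the first $m$ turns extends to a listing, so $F_m=\{y_m:y\in Y_{m-1}\}$. Thus $Y_m$ consists of the members of $Y_{m-1}$ whose $m$-th entry is best for $s_m$. In particular, $Y_T\neq\emptyset$.

Fix $y\in Y_T$, with allocation $x$. A listing $y'$ that ties with $y$ for the picker at every turn before $m$ survives with $y$ into $Y_{m-1}$. Hence, for every listing $y'$,
\begin{equation}\label{eq:lex}
y'_h\sim_{s_h}y_h\ \text{ for all }h<m\quad\Longrightarrow\quad y_m\succsim_{s_m}y'_m.
\end{equation}

(a) The allocation of a listing is non-wasteful. Let $x'$ be an allocation, and let injections $\mu_i:x_i\to x'_i$ witness $x'_i\dom{i}x_i$ for all $i$. Their domains partition $O$ and their targets are disjoint, so together they form a permutation $\mu$ of $O$, and each $\mu_i$ is onto. At every turn, the picker finds the listing $(\mu(y_1),\dots,\mu(y_T))$ at least as good as $y$. By \eqref{eq:lex} there is no first turn at which it is strictly better, so the two listings tie throughout. Hence $\mu_i^{-1}$ witnesses $x_i\dom{i}x'_i$.

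(b) For $m<m'$, apply \eqref{eq:lex} to the listing that exchanges $y_m$ and $y_{m'}$. This gives
\begin{equation}\label{eq:weak}
y_m\succsim_{s_m}y_{m'}.
\end{equation}
Let $\succ^u$ rank the objects in the order $y$, so that $x=D_s(\succ^u)$. An injection showing that $x_i$ dominates a set under $\succ^u$ sends each $y_{m'}$ in that set to some $y_m\in x_i$ with $m\le m'$. By \eqref{eq:weak}, it shows the same under $\succsim_i$. So \EFO\ and \NEL\ each carry over from $\succ^u$ to $\succsim$.

(c) Any two members of $Y_T$ tie at every turn, because the elements of $C_m$ are tied for $s_m$. Matching them turn by turn gives dominance in both directions. The construction never refers to the names of the objects. Finally, without ties \eqref{eq:weak} becomes \eqref{eq:run}, so $x=D_s(\succ)$.
\end{proof}

\end{document}
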